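# A short proof of uniqueness in Calderón's problem for $W^{1,n}$ conductivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, the same in every dimension $n\ge3$, that a uniformly elliptic conductivity in $W^{1,n}$ is determined by its Dirichlet-to-Neumann map. Instead of constructing complex geometrical optics solutions, we project superpositions of harmonic exponentials orthogonally onto the space of exact solutions. A dimension count bounds how far they move. The only geometric input is the mass of a ball for one explicit measure.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. A *conductivity* is a real measurable function $\gamma$ on $\Omega$, bounded above and below by positive constants. Its Dirichlet-to-Neumann map is the symmetric bilinear form on $H^{1/2}(\partial\Omega)$ given by
$$\Lambda_\gamma(u|_{\partial\Omega},v|_{\partial\Omega})=\int_\Omega\gamma\,\nabla u\cdot\nabla v,\qquad u,v\in H^1(\Omega),\quad \operatorname{div}(\gamma\nabla u)=0 .$$

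**Theorem 1.** *Let $n\ge3$ and let $\gamma_1,\gamma_2\in W^{1,n}(\Omega)$ be conductivities. If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$ almost everywhere.*

**Previous results.** The question is Calderón's [4]. For $n\ge3$, uniqueness was proved for smooth conductivities by Sylvester and Uhlmann [14], for $C^1$ conductivities by Haberman and Tataru [9], and for Lipschitz conductivities by Caro and Rogers [5]. Haberman [8] proved Theorem 1 for $n=3,4$. For $n\ge5$, the results of [8, 10, 13] required more than one derivative.

Chen, Jiang, Liu and Tao [6] proved Theorem 1 for all $n\ge4$ by their averaged trace norm method. In [7] they extended that method to all $n\ge3$ and to larger classes, including $W^{1,2}$ conductivities. M. Liu [11] adapted it to Hölder conductivities in dimension three. We do not treat these larger classes. To our knowledge, every earlier proof of Theorem 1 for $n\ge5$ rests on the method of [6].

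**What is new.** Our contribution is a simpler proof. The main constructions of [6] are replaced as follows.

| In [6] | Here |
|---|---|
| Partial inverses, rank bounds, compatible weights, the response identity, and the estimate on the excluded subspace (§§3.2, 3.3, 4.1, 4.3) | Orthogonal projection onto the solution space (Lemma 3) |
| Three separate Hilbert–Schmidt estimates, by tube intersections and spherical densities (§4.2, Appendix A) | The mass of a ball (Lemma 4) and polar coordinates |
| Trace-class theory, a subsequence converging in almost every direction, and rotation tests (§5.1) | The Cauchy–Schwarz inequality |
| The localization estimates of [9] (§3.1) | Not needed |

Beyond textbook facts, we quote only boundary determination, which [6] also quotes.

**Boundary determination** (Brown [3]; in this form, [12, Theorem 1(A)]). *If $\Omega$ is a bounded Lipschitz domain, $1<s<\infty$, and two conductivities in $W^{1,s}(\Omega)$ have the same Dirichlet-to-Neumann map, then they have the same trace on $\partial\Omega$.*

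**Borrowed ideas.** From [6] we take the use of superpositions over the whole characteristic sphere, and the splitting of the potential into a small high-frequency block and a Hilbert–Schmidt remainder. Weighting frequencies by the symbol and averaging over rotations and dilations go back to [8, 9]. Dilations are also averaged in [7, 11]. Lemma 3 is a variant of the classical argument on quadratically close orthonormal systems [2], and of Wedin's perturbation bound for projections [15].

**Notation.** Throughout, $n\ge3$, and $c,C>0$ depend only on $n$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $(\cdot,\cdot)$ is a Hilbert inner product. We set $\|u\|_{H^1}^2=\|u\|_2^2+\|\nabla u\|_2^2$ and $\hat u(\xi)=(2\pi)^{-n}\int e^{-ix\cdot\xi}u\,dx$. On an $L^2$ space, the Hilbert–Schmidt norm $\|\cdot\|_{HS}$ of an operator is the $L^2$ norm of its kernel.

## 2. The standard reduction

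A *potential* is a distribution $q=\operatorname{div}F+V$ on $\mathbb R^n$, where $F\in L^n$ and $V\in L^{n/2}$ are real and compactly supported. For $u,v\in H^1_{\rm loc}(\mathbb R^n)$ put
$$\langle q,uv\rangle=\int\big(Vuv-F\cdot\nabla(uv)\big).$$
Let $W=|F|+|V|^{1/2}\in L^n$. For $u,v\in H^1$, the Hölder and Sobolev inequalities give
$$|\langle q,uv\rangle|\le\|Wu\|_2\|Wv\|_2+\|Wu\|_2\|\nabla v\|_2+\|\nabla u\|_2\|Wv\|_2,\qquad \|Wu\|_2\le C\|W\|_n\|u\|_{H^1}.\tag{1}$$
So the form is continuous on $H^1_{\rm loc}$, and $qu:v\mapsto\langle q,uv\rangle$ is a compactly supported element of $H^{-1}$. In particular $q\in H^{-1}$ and $\hat q$ is continuous. Since $n\ge3$, it follows that
$$\int|\hat q(\zeta)|^2\,|\zeta|^{-2}\,d\zeta<\infty.\tag{2}$$

**Theorem 2.** *Let $q_1,q_2$ be potentials such that*
$$\langle q_1-q_2,w_1w_2\rangle=0\quad\text{whenever } w_j\in H^1_{\rm loc}(\mathbb R^n)\text{ and }(-\Delta+q_j)w_j=0 .\tag{A}$$
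*Then $q_1=q_2$.*

*Proof of Theorem 1 from Theorem 2.* Let $h_j=\frac12\log\gamma_j$. By boundary determination, $h_1-h_2\in W^{1,n}_0(\Omega)$. Extend $h_1$ to a real, bounded, compactly supported function in $W^{1,n}(\mathbb R^n)$, and set $h_2=h_1$ outside $\Omega$. Then $q_j=\Delta h_j+|\nabla h_j|^2$ is a potential. Multiplication by $e^{\pm h_j}$ preserves $H^1_{\rm loc}$, and
$$e^{2h_j}\nabla(e^{-h_j}w)\cdot\nabla(e^{-h_j}v)=\nabla w\cdot\nabla v+|\nabla h_j|^2wv-\nabla h_j\cdot\nabla(wv).\tag{3}$$

We check (A), which is Alessandrini's identity [1]. If $(-\Delta+q_j)w_j=0$, then by (3) the function $u_j=e^{-h_j}w_j$ solves $\operatorname{div}(\gamma_j\nabla u_j)=0$ in $\Omega$. Take $(w,v)=(w_1,w_2)$ in (3), subtract the cases $j=1,2$, and integrate. Since $h_1=h_2$ outside $\Omega$,
$$\langle q_1-q_2,w_1w_2\rangle=\int_\Omega\gamma_1\nabla u_1\cdot\nabla(e^{-h_1}w_2)-\int_\Omega\gamma_2\nabla u_2\cdot\nabla(e^{-h_2}w_1).$$
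The functions $e^{-h_1}w_j$ and $e^{-h_2}w_j$ agree outside $\Omega$, so they have the same trace $\varphi_j$ on $\partial\Omega$. The right side is therefore $\Lambda_{\gamma_1}(\varphi_1,\varphi_2)-\Lambda_{\gamma_2}(\varphi_2,\varphi_1)=0$.

Theorem 2 now gives $q_1=q_2$. Testing with $e^{h_1+h_2}(h_1-h_2)\in H^1$, we get
$$0=\langle q_2-q_1,\,e^{h_1+h_2}(h_1-h_2)\rangle=\int e^{h_1+h_2}|\nabla(h_1-h_2)|^2 .$$
As $h_1-h_2$ has compact support, $h_1=h_2$. ∎

It remains to prove Theorem 2.

## 3. Two lemmas

The first lemma bounds the distance from solutions of $Qf=0$ to solutions of a perturbed equation $(Q+Z)f=0$. It assumes neither smallness nor invertibility.

**Lemma 3.** *Let $P$ be an orthogonal projection in a separable Hilbert space $H$, let $Q=I-P$, and let $Z:H\to QH$ be Hilbert–Schmidt. Let $R$ be the orthogonal projection onto $(\ker(Q+Z))^\perp$. Then $\|RP\|_{HS}\le\|Z\|_{HS}$.*

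*Proof.* Let $(e_i)$ be an orthonormal basis of $QH$, and put $v_i=e_i+Z^*e_i$. Then $\ker(Q+Z)=\{v_1,v_2,\dots\}^\perp$. So $R$ is the strong limit of the orthogonal projections $\Pi_k$ onto $\operatorname{span}(v_1,\dots,v_k)$. Since $\|\Pi_kP\|_{HS}^2+\|\Pi_kQ\|_{HS}^2=\operatorname{rank}\Pi_k\le k$,
$$\|\Pi_kP\|_{HS}^2\le k-\sum_{i\le k}\|\Pi_ke_i\|^2=\sum_{i\le k}\|e_i-\Pi_ke_i\|^2\le\sum_{i\le k}\|e_i-v_i\|^2\le\|Z\|_{HS}^2 .$$
Let $k\to\infty$ and apply Fatou's lemma. ∎

Next let $p(\xi)=|\xi|^2-1-2i\xi_1$. With $D=-i\nabla$,
$$-\Delta(e^{x_1}v)=e^{x_1}p(D)v,\qquad-\Delta(e^{-x_1}v)=e^{-x_1}\bar p(D)v.\tag{4}$$
The zero set of $p$ is the $(n-2)$-sphere $\Sigma=\{\xi_1=0,\ |\xi|=1\}$. Also
$$|p(\xi)|\ge\tfrac12(1+|\xi|^2)\qquad\text{for }|\xi|>2.\tag{5}$$
Let $\sigma$ be surface measure on $\Sigma$, and define
$$d\mu=\frac{d\xi}{|p(\xi)|}\quad\text{on }\mathbb R^n\setminus\Sigma,\qquad\nu=\sigma+\mu .$$
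Let $N=\{(\xi,\eta):\min(|\xi|,|\eta|)\le2\}$. We use three measures on pairs $(\xi,\eta)$, and their normalized masses near the diagonal:
$$m_0=\sigma\otimes\sigma,\qquad m_1=(\mu\otimes\nu)|_N,\qquad m_2=(\nu\otimes\nu)|_N,\qquad\theta_k(r)=\frac{m_k\{|\xi-\eta|<r\}}{r^{n-2}}.$$

**Lemma 4.** *Every ball $B$ of radius $r$ satisfies $\mu(B)\le Cr^{n-1}$ and $\nu(B)\le Cr^{n-2}$. Moreover,*
$$\theta_0(r)\ge c\ \text{ for }r\le1,\qquad\theta_1(r)\le C\min(r,1),\qquad\theta_2(r)\le C.\tag{6}$$

*Proof.* Write $\xi=(\xi_1,\xi')$ and $z=|\xi'|+i\xi_1$. Then $|p(\xi)|=|z-1|\,|z+1|\ge|z-1|$. The level sets of $z$ are $(n-2)$-spheres, and each meets $B$ in area at most $Cr^{n-2}$. In particular $\sigma(B)\le Cr^{n-2}$. On $B$ the variable $z$ stays in a disc $\{|z-z_0|\le r\}$, so cylindrical coordinates give
$$\mu(B)\le Cr^{n-2}\int_{|z-z_0|\le r}\frac{d^2z}{|z-1|}\le Cr^{n-1}.$$
This proves the bound on $\nu(B)$ for $r\le1$. For $r\ge1$, (5) gives $\nu(B)\le\nu\{|\xi|\le2\}+2\int_B|\xi|^{-2}d\xi\le Cr^{n-2}$.

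The bound on $\theta_0$ holds because a cap of radius $r\le1$ in $\Sigma$ has area at least $cr^{n-2}$. By Fubini's theorem, $\theta_1\le\theta_2\le C\nu\{|\xi|\le2\}$. Finally, if $(\xi,\eta)\in N$ and $|\xi-\eta|<r\le1$, then $|\eta|\le3$. Hence $\theta_1(r)\le Cr\,\nu\{|\eta|\le3\}$ for $r\le1$. ∎

## 4. An inequality at frequency one

**Proposition 5.** *Let $q_1,q_2$ be potentials satisfying* (A) *and*
$$|\langle q_j,uv\rangle|\le\tfrac14\|u\|_{H^1}\|v\|_{H^1}\qquad(u,v\in H^1(\mathbb R^n),\ j=1,2).\tag{7}$$
*Put $G=|\hat q_1|^2+|\hat q_2|^2$ and*
$$\beta^2=\int G(\xi-\eta)\,dm_1,\qquad\alpha^2=\int G(\xi-\eta)\,dm_2 ,$$
*so that $\beta\le\alpha$. If $\alpha<\infty$, then for every $r>0$,*
$$\int_{|\xi-\eta|<r}|(\hat q_1-\hat q_2)(\xi-\eta)|\,dm_0\le Cr^{n-2}\alpha\beta .$$

*Proof.* We work in $H=L^2(\nu)=L^2(\sigma)\oplus L^2(\mu)$. Let $P$ and $Q$ be the projections onto the first and second summands. Let $\chi$ be multiplication by the indicator of $\{|\xi|>2\}$, so that $\chi P=P\chi=0$.

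**Step 1: the potentials as operators on $H$.** For $f\in H$, let $Ef$ be the tempered distribution with Fourier transform $f\nu$:
$$Ef(x)=\int e^{ix\cdot\xi}f(\xi)\,d\nu(\xi).$$
Since $\nu\{|\xi|\le2\}<\infty$, the function $E(I-\chi)f$ and its gradient are bounded by $C\|f\|$. By Plancherel's theorem and (5), $\|E\chi f\|_{H^1}^2\le2(2\pi)^n\|f\|^2$. Thus $E:H\to H^1_{\rm loc}$ is continuous, and
$$(K_jf,g)=(2\pi)^{-n}\langle q_j,Ef\,\overline{Eg}\rangle$$
defines a bounded operator $K_j$ on $H$. By (7), $\|\chi K_j\chi\|\le\frac12$.

If $g$ has bounded support, the integral defining $Eg$ converges in $H^1_{\rm loc}$ and can be pulled out of the pairing. Hence, for every $f\in H$,
$$K_jf=\widehat{q_jEf}\qquad\nu\text{-almost everywhere}.\tag{8}$$
In the same way, $K_jf(\xi)=\int\hat q_j(\xi-\eta)f(\eta)\,d\nu(\eta)$ when $f$ has bounded support. Such $f$ are dense, so $A_j=K_j-\chi K_j\chi$ is the Hilbert–Schmidt operator with kernel $\mathbf 1_N(\xi,\eta)\,\hat q_j(\xi-\eta)$. Therefore
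$$\|A_j\|_{HS}\le\alpha,\qquad\|QA_j\|_{HS}\le\beta .$$

**Step 2: the solution spaces.** Put $p_1=p$ and $p_2=\bar p$. Let $J_j$ be multiplication by $p_j/|p|$, a unitary operator on $L^2(\mu)$. Since $p_j$ vanishes on $\Sigma$, (8) shows that the Fourier transform of $(p_j(D)+q_j)Ef$ is the function
$$J_jQf+QK_jf=M_jQf+QA_jf,\qquad\text{where } M_j=J_j+\chi K_j\chi .$$
By a Neumann series, $M_j$ is invertible on $L^2(\mu)$ with $\|M_j^{-1}\|\le2$. Thus
$$S_j:=\{f\in H:(p_j(D)+q_j)Ef=0\}=\ker(Q+M_j^{-1}QA_j).$$
Let $R_j$ be the orthogonal projection onto $S_j^\perp$. Lemma 3 gives
$$\|PR_j\|_{HS}=\|R_jP\|_{HS}\le2\beta.\tag{9}$$

**Step 3: using (A).** Let $f\in S_1$ and $g\in S_2$. By (4), and since $q_2$ is real, $w_1=e^{x_1}Ef$ and $w_2=e^{-x_1}\overline{Eg}$ solve $(-\Delta+q_j)w_j=0$. With $K=K_1-K_2$, hypothesis (A) gives $(Kf,g)=0$. In other words, $(I-R_2)K(I-R_1)=0$, and so
$$PKP=(PR_2)\,(KP)+\big(P(I-R_2)K\big)\,(R_1P).\tag{10}$$

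Write $K=A+\chi K\chi$ with $A=A_1-A_2$. Then $\|A\|_{HS}\le2\alpha$ and $\|\chi K\chi\|\le1$. Since $\chi P=P\chi=0$,
$$KP=AP,\qquad P(I-R_2)K=P(I-R_2)A-PR_2\,\chi K\chi .$$
By (9), both operators have Hilbert–Schmidt norm at most $2\alpha+2\beta\le4\alpha$. So each term on the right of (10) is a product $XY$ with $\|X\|_{HS}\|Y\|_{HS}\le8\alpha\beta$.

The kernel of such a product is bounded in modulus by $a(\xi)b(\eta)$, where $a(\xi)=\|X(\xi,\cdot)\|_H$ and $b(\eta)=\|Y(\cdot,\eta)\|_H$. By Cauchy–Schwarz and Lemma 4,
$$\iint_{|\xi-\eta|<r}a(\xi)b(\eta)\,d\nu(\xi)\,d\nu(\eta)\le Cr^{n-2}\|a\|_H\|b\|_H=Cr^{n-2}\|X\|_{HS}\|Y\|_{HS}.$$
The kernel of $PKP$ is $(\hat q_1-\hat q_2)(\xi-\eta)$ on $\Sigma\times\Sigma$, so the proposition follows. ∎

## 5. Proof of Theorem 2

**Rescaling.** For $\tau>0$ and $U\in O(n)$, consider the potentials
$$q_j^{\tau,U}(x)=\tau^{-2}q_j(Ux/\tau),\qquad\widehat{q_j^{\tau,U}}(\xi)=\tau^{n-2}\hat q_j(\tau U\xi).$$
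They satisfy (A), by a change of variables. The weight $W$ in (1) becomes $W^{\tau,U}(x)=\tau^{-1}W(Ux/\tau)$, and this rescaling preserves $L^n$ norms. Splitting $W$ at height $\sqrt\tau$ gives
$$\|W^{\tau,U}u\|_2\le\big(\tau^{-1/2}+C\|W\mathbf 1_{\{W>\sqrt\tau\}}\|_n\big)\|u\|_{H^1}.$$
The factor in parentheses tends to zero as $\tau\to\infty$. By (1), there is $\tau_0$ such that the rescaled potentials satisfy (7) for all $\tau\ge\tau_0$ and all $U$.

Fix $\rho>0$ and put
$$G_0=|\hat q_1-\hat q_2|\,\mathbf 1_{\{|\zeta|<\rho\}},\qquad G_1=G_2=|\hat q_1|^2+|\hat q_2|^2,\qquad I_k(\tau,U)=\int G_k\big(\tau U(\xi-\eta)\big)\,dm_k .$$
Apply Proposition 5 to the rescaled potentials with $r=\rho/\tau$. Each side carries the factor $\tau^{n-2}$, and we obtain
$$I_0\le C\rho^{n-2}\,I_1^{1/2}I_2^{1/2}\qquad\text{whenever }\tau\ge\tau_0\text{ and }I_2<\infty.\tag{11}$$

**Averaging.** Let $dU$ be Haar measure on $O(n)$ with total mass $|\mathbb S^{n-1}|$, and let $T\ge\max(\tau_0,\rho)$. For $y\ne0$, polar coordinates give
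$$\int_T^\infty\!\!\int_{O(n)}G_k(\tau Uy)\,dU\,\frac{d\tau}\tau=\int_{|\zeta|>T|y|}G_k(\zeta)\,\frac{d\zeta}{|\zeta|^n}.$$
Put $y=\xi-\eta$ and integrate against $m_k$, which gives no mass to the diagonal. By Tonelli's theorem,
$$T^{n-2}\int_T^\infty\!\!\int_{O(n)}I_k\,dU\,\frac{d\tau}\tau=\int\frac{G_k(\zeta)}{|\zeta|^2}\,\theta_k\Big(\frac{|\zeta|}T\Big)\,d\zeta.\tag{12}$$
For $k=2$ this is finite by (2) and (6). Hence (11) holds for almost every $(\tau,U)$ with $\tau\ge T$.

Integrate (11) against $T^{n-2}\,dU\,d\tau/\tau$ and apply Cauchy–Schwarz. By (12) and (6),
$$\int_{|\zeta|<\rho}\frac{|\hat q_1-\hat q_2|}{|\zeta|^2}\,d\zeta\le C\rho^{n-2}\left(\int\frac{G_1}{|\zeta|^2}\min\Big(\frac{|\zeta|}T,1\Big)\,d\zeta\right)^{1/2}\left(\int\frac{G_2}{|\zeta|^2}\,d\zeta\right)^{1/2}.$$
As $T\to\infty$, the right side tends to zero by (2) and dominated convergence. So $\hat q_1=\hat q_2$ on $\{|\zeta|<\rho\}$. Since $\rho$ is arbitrary, $q_1=q_2$. This proves Theorem 2, and with it Theorem 1. ∎
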